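\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Po}{\mathbb{P}^1}
\newcommand{\Ao}{\mathbb{A}^1}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\Ob}{\mathcal{O}b}
\newcommand{\virt}{^{\mathrm{vir}}}
\newcommand{\loc}{_{\mathrm{loc}}}
\newcommand{\BM}{H^{BM}_*}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Res}{Res}
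\DeclareMathOperator{\spec}{Spec}

\title[GW-invariants of theta characteristics by Euler classes]
{Low degree Gromov-Witten invariants of theta characteristics by Euler classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kiem and Li, conjectured by
Maulik and Pandharipande, that evaluates the degree one and two
localized GW-invariants of the total space of a theta characteristic.
The localization by a holomorphic two-form is reproved on the way. We
express the localized virtual cycle by the Euler class of an explicit
real vector bundle on the moduli of stable maps to the curve. The
ordinary degeneration formula for curves then suffices, and its one
difficult term is a Poincar\'e-Hopf count.
\end{abstract}
\maketitle

\section{Introduction}

A holomorphic two-form on a smooth variety confines the Gromov-Witten
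(GW) theory to the locus where the form degenerates. Lee and Parker
\cite{LP1} discovered this in symplectic geometry, and Kiem and Li
\cite{KL,KL3} gave it an algebraic form, the localization by
cosection. For a surface with a smooth canonical curve $D$, the local
model is the total space of a theta characteristic on $D$. The main
computation of \cite{KL} determines its localized invariants in
degrees one and two, confirming formulas of Maulik and Pandharipande
\cite{MP2}. In this paper we give a short proof of these formulas,
starting from the construction of the localized cycle.

Two proofs are known to us. That of Kiem and Li, completed in
\cite{KL1,KL2}, constructs localized relative invariants and proves a
degeneration formula for them. It then deforms $D$ to a hyperelliptic
curve and finds one remaining invariant from the scheme structure of
the moduli space, by means of Hankel determinants. Lee \cite{Lee}
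works symplectically and replaces the last step by further sum
formulas for degenerating spin curves. Both proofs reduce to $D=\Po$,
a case they take from the differential equations of \cite{FP}. (That
case is now known in all degrees \cite{GKLS}.) The proof below needs
none of these steps.

The paper proceeds as follows; the three theorems are Theorems 1.1,
1.3 and 1.4 of \cite{KL}. In section 2 we define the localized cycle
by a single Thom class. Call a map $u:C\to X$ \emph{$\theta$-null} if
$\theta(du(v),\cdot)=0$ for all tangent vectors $v$ at smooth points
of $C$.

\begin{theo}\label{thm-loc}
Let $\theta$ be a holomorphic two-form on a smooth quasi-projective
variety $X$. The virtual class of $\cM_{g,n}(X,\beta)$ is the image of
a canonical class on the locus of $\theta$-null maps. In particular it
is zero if no $\theta$-null stable map represents $\beta$.
\end{theo}

From section 3 on, $D$ is a smooth projective curve of genus $h\ge0$,
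$L$ is a line bundle with $L^{2}\cong K_D$, and $X$ is the total space
of $L$. Writing points of $X$ locally as $y\sqrt{dz}$, we take
$\theta=y\,dy\wedge dz$. We attach to each family of maps $f$ to $D$
the Euler class $e(f)$ of a real vector bundle, and prove
\begin{equation}\label{intro-euler}
[\cM_{g,n}(X,d)]\virt\loc=e(f)\cap[\cM_{g,n}(D,d)]\virt .
\end{equation}
This gives at once the following formula of Lee and Parker.

\begin{theo}\label{thm-etale}
For $d>0$, the invariant $\langle1\rangle^{X,\mathrm{loc}}_{d,g}$ is
zero unless $g=d(h-1)+1$. In that case it equals
$\sum_u(-1)^{h^0(u^*L)}/|\Aut(u)|$, summed over the connected \'etale
covers $u$ of $D$ of degree $d$.
\end{theo}

In section 4 we prove the main theorem. The symbol $\bullet$ allows
disconnected domains, with no connected component contracted.

\begin{theo}\label{thm-main}
Let $\gamma\in H^2(D)$ be the class of a point. For all $(D,L)$ and
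all $\alpha_1,\dots,\alpha_n\ge0$,
\begin{align*}
\Bigl\langle\prod_{i=1}^n\tau_{\alpha_i}(\gamma)
\Bigr\rangle^{X,\bullet}_{[D],\mathrm{loc}}
&=(-1)^{h^0(L)}\prod_{i=1}^n
\frac{\alpha_i!}{(2\alpha_i+1)!}(-2)^{-\alpha_i},\\
\Bigl\langle\prod_{i=1}^n\tau_{\alpha_i}(\gamma)
\Bigr\rangle^{X,\bullet}_{2[D],\mathrm{loc}}
&=(-1)^{h^0(L)}\,2^{h+n-1}\prod_{i=1}^n
\frac{\alpha_i!}{(2\alpha_i+1)!}(-2)^{\alpha_i}.
\end{align*}
\end{theo}

By \eqref{intro-euler} these are integrals in the ordinary GW-theory
of $D$. Degenerating $D$ to $D\cup\Po$ leaves two things to compute.
One is a family of Hodge integrals on $\Po$, which is determined by
the fact that two insertions can be interchanged. The other is the
Euler number of a real plane bundle on a curve of double covers. This
bundle has a line field with one singular point, of index
$\pm\frac12$, for each \'etale double cover of $D$. That observation
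replaces \cite[\S4.3]{KL} and \cite[Theorem B]{Lee}.

Beyond the formalism of ordinary virtual classes, we use two results:
J.~Li's degeneration formula for target curves, and Hain's formula for
double ramification cycles of compact type. They are stated in
\S\ref{sub-deg} and \S\ref{sub-line} in the form we need. No result on
localized invariants is assumed. Their deformation invariance, which
serves in \cite{KL} also to pass from $X$ to projective surfaces, is
neither used nor reproved.

Several ideas come from earlier work. Formula \eqref{intro-euler} is
the algebraic counterpart of a theorem proved analytically for $h>0$
by Lee and Parker \cite{LP2}; see also Zinger \cite{Zi}. Our bundle is
a finite-dimensional version of theirs. It is built from Mumford's
residue pairing \cite{Mu}, with the isotropy exploited by Polishchuk
and Vaintrob \cite{PV}. Lemma \ref{lem-cone} recasts the arc argument
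of \cite{KL}, and the choice of degeneration is also from \cite{KL}.
The interchange of insertions is a small part of Buryak's
commutativity theorem for the double ramification hierarchy \cite{Bu},
and the integrals it yields are known coefficients of the KdV
Hamiltonians.

\smallskip
\noindent{\bf Conventions.} We work over $\CC$, with rational
(co)homology. Let $s$ be a continuous section of an oriented real
vector bundle $E$ on $Y$, with zeros in a closed set $Z$. We write
$e(E,s)\in H^*(Y,Y-Z)$ for the pullback of the Thom class by $s$. Cap
product with it maps $\BM(Y)$ to $\BM(Z)$. It is multiplicative in
direct sums and invariant under homotopies whose zeros stay in $Z$.

\section{Localizing virtual cycles by Thom classes}

Let $M$ be a Deligne-Mumford stack with a perfect obstruction theory
$\EE\to\mathbb L_M$ \cite{BF} and obstruction sheaf
$\Ob=h^1(\EE^\vee)$. As in \cite{KL}, fix a vector bundle $E$
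surjecting onto $\Ob$, and let $W\subset E$ be the virtual normal
cone. Locally it is the preimage of the intrinsic normal cone
$\fc_M\subset\fE_M=h^1/h^0(\EE^\vee)$. If $\zeta$ is the tautological
section of $E$ over $W$, then $[M]\virt=e(E,\zeta)\cap[W]$.

Let $\sigma:\Ob|_U\to\cO_U$ be a cosection over an open set $U$, and
let $Z(\sigma)$ be the closed set where $\sigma$ is undefined or not
surjective.

\begin{lemm}\label{lem-loc}
There is a canonical class $[M]\virt\loc\in\BM(Z(\sigma))$ whose image
in $\BM(M)$ is $[M]\virt$.
\end{lemm}

\subsection{Cones and cosections}

\begin{lemm}\label{lem-cone}
The function $\sigma(\zeta)$ vanishes at every point of $W|_U$.
\end{lemm}

\begin{proof}
The claim is \'etale local, so let $M=U$ be cut out by an ideal $I$ in
a smooth affine variety $V$. A cosection is a section of
$h^{-1}(\EE)$. Its image in
$h^{-1}(\mathbb L_M)=\ker(I/I^2\to\Omega_V|_M)$ is the class of some
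$g\in I$ with $dg\in I\Omega_V$. We must show that $g$, as a linear
function on the normal cone $C_{M/V}$, vanishes at every point.

This cone is the divisor $t=0$ in $Y=\spec\cO_V[t,I/t]$, and the
function is the restriction of $g'=g/t$. Since $I\cO_Y\subset(t)$,
\[
g'\,dt=dg-t\,dg'\in t\,\Omega_Y .
\]
So $g'dt/t$ is regular on the smooth locus of the normalization of
$Y$. Its residue along a component of $t=0$ is a positive multiple of
$g'$. Hence $g'$ vanishes on every such component.
\end{proof}

\subsection{The localized virtual cycle}

\begin{proof}[Proof of Lemma \ref{lem-loc}]
Choose a continuous section $\xi$ of $E$ with $\xi=0$ on $Z(\sigma)$
and $\sigma(\xi)>0$ elsewhere. For instance, take the dual of $\sigma$
for a Hermitian metric and rescale it by a positive function. By Lemma
\ref{lem-cone}, the section $\zeta-\xi$ vanishes on $W$ only along the
zero section over $Z(\sigma)$. Define
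\[
[M]\virt\loc=e(E,\zeta-\xi)\cap[W]\in\BM(Z(\sigma)).
\]
The choices of $\xi$ form a convex set, so they all give the same
class. The zeros of $\zeta-t\xi$, $0\le t\le1$, stay in the zero
section, so the image in $\BM(M)$ is $[M]\virt$.

If $\xi$ takes values in a subbundle $i:B\subset E$, a continuous
splitting $E=B\oplus E/B$ gives
\begin{equation}\label{subbundle}
[M]\virt\loc=e(B,\zeta-\xi)\cap i^![W],
\end{equation}
where $i^![W]$ is the refined intersection, supported on $W\cap B$.
Applied to $E\subset E\oplus E'$, this shows that the class does not
depend on $E$.
\end{proof}

We have intersected $W$ with the graph of $\xi$, so this is the class
defined in \cite[\S2]{KL}. Multiplying $\xi$ by a constant in $\CC^*$
does not change it, so sign conventions for $\sigma$ play no role.

\subsection{The cosection of a two-form}

\begin{proof}[Proof of Theorem \ref{thm-loc}]
Let $\pi:\cC\to M$ and $u:\cC\to X$ be the universal stable map, with
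markings $x_i$ and relative dualizing sheaf $\omega$. The sheaf $\Ob$
is the cokernel of
$\mathcal Ext^1_\pi(\Omega_\pi(\sum x_i),\cO)\to R^1\pi_*u^*T_X$. By
Serre duality, a section of $u^*\Omega_X\otimes\omega$ with zero image
in $\Omega_\pi\otimes\omega$ defines a cosection.

View $\theta$ as an antisymmetric section of
$\Omega_X\otimes\Omega_X$, and apply $u^*\Omega_X\to\omega$ to the
second factor. The image in $\Omega_\pi\otimes\omega$ is zero away
from the nodes, by antisymmetry. Near a node $xy=t$ it is a multiple
of
\[
dx\otimes dy-dy\otimes dx=-(y\,dx+x\,dy)\otimes\frac{dx}{x}=0 .
\]
We obtain a cosection $\sigma$. It vanishes at a point of $M$ exactly
when our section vanishes on the corresponding curve, that is, when
the map is $\theta$-null. Now apply Lemma \ref{lem-loc}.
\end{proof}

The proof applies equally to the stack $\cM_{\chi,n}(X,\beta)^\bullet$
of maps from possibly disconnected curves with $\chi(\cO_C)=\chi$ and
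no contracted connected component. When $Z(\sigma)$ is proper, the
localized GW-invariants are the integrals of
$\prod\psi_i^{\alpha_i}ev_i^*\gamma_i$ over $[M]\virt\loc$. We omit
$\chi$ from the notation when the dimension determines it.

\section{Localized GW-invariants as Euler numbers}

\subsection{Isotropic complexes}

Let $a:A\to B$ be a map of complex vector bundles, and let
$\phi:A\times B\to\CC$ be a continuous bilinear form such that
\begin{equation}\label{isotropic}
\phi(s,as)=0\quad\text{for all }s\in A.
\end{equation}
By polarization, $\phi$ induces a pairing
$\ker a\times\coker a\to\CC$ at each point of the base. We call
$(a,\phi)$ an \emph{isotropic complex} if these pairings have no left
kernel.

Choose a Hermitian metric on $B$, and define a conjugate-linear map
$\xi:A\to B$ by $\phi(s,b)=(b,\xi s)$. By \eqref{isotropic}, $as$ is
orthogonal to $\xi s$, and they both vanish only if $s=0$. Hence
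\begin{equation}\label{injective}
a-t\xi:A\lra B\quad\text{is injective for every }t\in\CC^*.
\end{equation}
Thus $B/(a-\xi)A$ is a real vector bundle, oriented by the complex
orientations of $A$ and $B$. Let $e(A\to B)$ be its Euler class; in
rank zero this is the sign of $\det_\RR(a-\xi)$. The metrics form a
convex set, and so do the forms satisfying \eqref{isotropic} with
given pairings. So $e(A\to B)$ depends only on $a$ and the pairings.

\begin{lemm}\label{lem-linear}
{\rm(1)} Let $(A'\to B')\to(A\to B)$ be a termwise surjective chain
map of isotropic complexes, and suppose that the pairings of the first
are pulled back from the second. Then the kernel complex $A''\to B''$
is fiberwise injective, and its cokernel $G$ satisfies
\[
e(A'\to B')=e(A\to B)\,c_{top}(G).
\]
{\rm(2)} Over a point, if $\dim A=\dim B$, then
$e(A\to B)=(-1)^{\dim\ker a}$.
\end{lemm}

\begin{proof}
(1) An element of $A''\cap\ker a'$ is in the left kernel of the
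pairing, so it is zero. We may take $\phi'$ to be the pullback of
$\phi$ and give $B$ the quotient metric. Then $\xi'$ vanishes on $A''$
and lifts $\xi$. The snake lemma gives an exact sequence of oriented
bundles
\[
0\lra G\lra B'/(a'-\xi')A'\lra B/(a-\xi)A\lra0 .
\]
(2) Projecting onto $\ker a\to\coker a$ and using (1), we may assume
$a=0$. Then $a-\xi$ is a conjugate-linear isomorphism, which has sign
$(-1)^{\dim A}$.
\end{proof}

\subsection{The Euler class of a family of covers}\label{sub-model}

By a \emph{family of covers} we mean a family $\pi:\cC\to S$ of proper
nodal curves with a map $f:\cC\to D$ that is nonconstant on each
connected component of each fiber. Put $F=f^*L$ and $m=-\chi(F)$, the
Euler characteristic being taken on a fiber. The differential
$df:F^2=f^*K_D\to\omega$ gives on each fiber a pairing
\begin{equation}\label{pairing}
H^0(F)\times H^1(F)\lra H^1(\omega)\lra\CC .
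\end{equation}
It has no left kernel. Indeed, a section $s$ in the left kernel has
$s\,df=0$ by Serre duality, so it vanishes on the components that are
not contracted. On the union of the others it is locally constant, so
$s=0$.

A \emph{model} of the family is an isotropic complex in which $A\to B$
is an algebraic complex representing $R\pi_*F$ and the pairings are
\eqref{pairing}. To construct one, let $P\subset\cC$ be an effective
relative Cartier divisor with $R^1\pi_*F(P)=0$. Set
\[
A=\pi_*F(P),\qquad B=\pi_*(F(P)|_P),\qquad
\tilde B=\pi_*(F(P)|_{2P}),
\]
and let $a$ be the restriction map. On $\tilde B$ we have the
symmetric form $R(v,v')=\Res_P(vv'df)$, where the sum of residues
$\Res_P$ is the composite
$\pi_*(\omega(2P)|_{2P})\to R^1\pi_*\omega\to\cO_S$. The form $R$
vanishes on the kernel of $\tilde B\to B$. Choose a continuous linear
splitting $b\mapsto\tilde b$ of $\tilde B\to B$ and put
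\[
\phi(s,b)=R\bigl(s-\tfrac12\widetilde{as},\,\tilde b\bigr).
\]
When $as=0$ this is \eqref{pairing}. Moreover
\begin{equation}\label{residue}
2\phi(s,as)=R(s,s)-R(s-\widetilde{as},s-\widetilde{as})
=\Res_P(s^2df),
\end{equation}
which is zero by the residue theorem. So we have a model.

Arbitrarily ample divisors $P$ exist over $\cM_{\chi,n}(D,d)^\bullet$.
Indeed, the universal curve has a projective coarse space. Containing
a given curve imposes more than $k$ conditions on hypersurfaces of
degree $k$. So for large $k$ a general hypersurface contains no
component of any fiber.

Suppose that every coherent sheaf on $S$ is a quotient of a vector
bundle. This holds for projective varieties, for stacks of stable maps
to $D$ \cite{GP}, and for the curve $\cH$ of \S\ref{sub-hopf}. Take
finitely many morphisms in the derived category from $R\pi_*F$ to
complexes of bundles $A_i\to B_i$, each surjective on $H^1$. They are
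represented by chain maps from one two-term resolution of $R\pi_*F$.
Adding the acyclic complexes $A_i\to A_i$ to it makes these maps
termwise surjective. By Lemma \ref{lem-linear}(1), all models
therefore have the same Euler class
\[
e(f)\in H^{2m}(S).
\]
Models pull back to models. Contracting unstable components changes
neither $R\pi_*F$ nor \eqref{pairing}. So $e(f)$ is pulled back from
$\cM_{\chi,0}(D,d)^\bullet$, and we use this to define it over any
base.

\begin{lemm}\label{lem-ghost}
Let $S$ be a projective variety. Suppose that $\cC$ is glued along
sections $y_1,\dots,y_\ell$ from a family of covers $\cC_1$ and a
family $\cC_2$ that is contracted to a fixed point $q\in D$. If each
connected component of $\cC_2$ contains just one $y_i$, then
\[
e(f)=e(f|_{\cC_1})\prod_i(-1)^{g_i}\lambda_{g_i},
\]
where $g_i$ and $\lambda_{g_i}$ are the genus and top Hodge class of
the component containing $y_i$. Otherwise $e(f)=0$.
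\end{lemm}

\begin{proof}
Consider $0\to\cO_{\cC_2}(-\sum y_i)\to F\to F|_{\cC_1}\to0$. Since
$df$ factors through $\omega_{\cC_1}\subset\omega_\cC$, the pairing
\eqref{pairing} is pulled back from $\cC_1$. Choose a resolution of
$R\pi_*F$ mapping termwise onto a model of $\cC_1$, and pull back
$\phi$. Lemma \ref{lem-linear}(1) applies, with $G$ dual to
$\pi_*\omega_{\cC_2}(\sum y_i)$. In the first case the latter is the
sum of the Hodge bundles. In the second, the residue at some $y_i$
maps it onto $\cO_S$.
\end{proof}

\subsection{Relation with the invariants of the curve}

\begin{prop}\label{prop-euler}
Let $M=\cM_{\chi,n}(X,d)^\bullet$ and $N=\cM_{\chi,n}(D,d)^\bullet$.
Then $Z(\sigma)=N$ and $[M]\virt\loc=e(f)\cap[N]\virt$.
\end{prop}

\begin{proof}
Use the model on $N$ given by a divisor $P$ for which also
$R^1\pi_*f^*T_D(P)=0$. A map $u$ to $X$ is a map $f$ to $D$ together
with a section $s$ of $F$. So $M$ is the locus $as=0$ in the total
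space $\bA$ of $A$. The sequence
\begin{equation}\label{tangent}
0\lra F\lra u^*T_X\lra f^*T_D\lra0
\end{equation}
makes $B$ a subbundle of $E=\pi_*(u^*T_X(P)|_P)$, and $E$ surjects
onto $\Ob_M$. Since $\theta=y\,dy\wedge dz$, the restriction of
$\sigma$ to $B$ at a point $s\in M$ is $\phi(s,\cdot)$. Thus
$\sigma(\xi s)=|\xi s|^2>0$ for $s\ne0$, while $\sigma=0$ at $s=0$
because $\theta$ vanishes along $D$. So $Z(\sigma)=N$. Writing $(s,b)$
for points of $A\oplus B$, we get from \eqref{subbundle}
\begin{equation}\label{atzero}
[M]\virt\loc=e(B,b-\xi s)\cap i^![W].
\end{equation}

Next we deform $i^![W]$ to the graph of $a$, as in the usual proof of
functoriality of virtual classes (compare \cite{KKP,Ma,CKL}). The
sequence \eqref{tangent} gives the standard compatibility between the
obstruction theories of $M$ and $N$ and the relative one $R\pi_*F$,
which is that of the zero locus of $a$. In particular, the kernel of
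$\fE_M\to\fE_N$ is $[B/A]$.

For a Deligne-Mumford stack $S$, let $\Def(S)\to\Ao$ be the
deformation of a point to $\fc_S$ \cite{Kr,KKP}. Let
$j_S:S\times\Ao\to\Def(S)$ be the canonical map, which is the vertex
of the cone over $t=0$. Put
\[
Y=\Def(M)\times_{\Def(\bA)}(\bA\times\Ao).
\]
Locally, embed $N$ in a smooth $V$ with ideal $I$, and extend
$a:A\to B$ over $V$. Then $Y$ is the locus $I/t=0$ in
$\spec\cO_{\bA_V}[t,I/t,as/t]$. Hence $b=as/t$ is a section of $B$ on
$Y$, independent of the extension, and it embeds $Y$ in
$\{(s,b,t)\mid as=tb\}$. The fiber of $Y$ over $t\ne0$ is the graph of
$a/t$. By the compatibility above, the fiber over $0$ is $W\cap B$.

The normal cone of $j_N$ is $\fc_N\times\Ao$, as one sees from the
ideal $(I/t)$. So the obstruction theory of $N$ defines a virtual
pullback $j_N^!$, which commutes with restriction to fibers over $\Ao$
\cite{Ma}. Since $\bA\to N$ is smooth, $Y$ is smooth over
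$\Def(M)\times_{\Def(N)}(N\times\Ao)$. Let $[Y]\virt$ be the smooth
pullback of $j_N^![\Def(M)]$. Over $t=1$, $j_N$ is the map from $N$ to
a point, so $[Y]\virt$ restricts to the pullback $[\bA]\virt$ of
$[N]\virt$. Over $t=0$, $j_N^!$ is the Gysin map of the zero section
of $\fE_N$. There $[Y]\virt$ restricts to the pullback of $[\fc_M]$
along $B\to[B/A]\to\fE_M$, which is $i^![W]$.

The section $b-\xi s$ vanishes on $Y$ only where $s=b=0$. This follows
from \eqref{injective} for $t\neq0$, and from Lemma \ref{lem-cone} for
$t=0$. Therefore $e(B,b-\xi s)\cap[Y]\virt$ is a class in
$\BM(N\times\CC)$, and its restrictions to $t=0$ and $t=1$ agree. The
first is \eqref{atzero}. The second is
$e(B,(a-\xi)s)\cap[\bA]\virt$. Splitting off the real subbundle
$(a-\xi)A$ of $B$ shows that it equals $e(f)\cap[N]\virt$.
\end{proof}

\subsection{The case of \'etale covers}

\begin{proof}[Proof of Theorem \ref{thm-etale}]
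For $n=0$, the virtual dimension of $N$ is $2m$, and
$m=g-1-d(h-1)$ for connected domains. So the invariant vanishes unless
$m=0$. The number $2m$ is also the degree of the branch divisor, which
is effective and detects every ramification point, node and contracted
component \cite{FaP}. If $m=0$, then $N$ consists of \'etale covers,
and these are rigid and unobstructed. By Lemma \ref{lem-linear}(2),
$e(u)=(-1)^{h^0(u^*L)}$.
\end{proof}

Let $H_d=\sum_u(-1)^{h^0(u^*L)}/|\Aut(u)|$, now summed over all
\'etale covers of degree $d$, connected or not. A double cover has two
automorphisms and is given by a line bundle $J$ with $J^2\cong\cO_D$.
It satisfies $h^0(u^*L)=h^0(L)+h^0(L\otimes J)$. There are $2^h$ more
even than odd theta characteristics \cite{Mu}, so
\begin{equation}\label{hurwitz}
H_1=(-1)^{h^0(L)},\qquad H_2=(-1)^{h^0(L)}\,2^{h-1}.
\end{equation}

\section{Low-degree GW-invariants}

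\subsection{The degeneration formula for curves}\label{sub-deg}

Let a smooth target curve, possibly with relative points, degenerate
to $D_1\cup_qD_2$. By \cite{Li}, the moduli spaces of degree $d$
stable maps fit into a proper family, in which the virtual class
specializes to
\begin{equation}\label{degeneration}
\sum_\eta\frac{\prod_i\eta_i}{|\Aut(\eta)|}\,
\Phi_*\bigl([\cM(D_1,\eta)^\bullet]\virt\times
[\cM(D_2,\eta)^\bullet]\virt\bigr).
\end{equation}
Here $\eta$ runs over the partitions of $d$, and $\Phi$ is the gluing
map. The stack $\cM(D_i,\eta)^\bullet$ parameterizes maps relative to
$q$, with profile $\eta$ and ordered contact points. One also sums
over the distributions of the Euler characteristic and the markings.
For connected invariants one keeps the terms with connected glued
domain. By specializing $\gamma$ to a point of $D_1$ or of $D_2$, we
may place each insertion $\tau_\alpha(\gamma)$ on the side we wish.

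\subsection{Low degree invariants with descendants}

Two kinds of integrals will occur. For
$\bal=(\alpha_1,\dots,\alpha_n)$ let
\[
\langle\mu\,|\,\bal\,|\,\nu\rangle=\sum_g\int(-1)^g\lambda_g
\prod_{i=1}^n\psi_i^{\alpha_i}ev_i^*\gamma .
\]
The integral is over the virtual class of connected genus $g$ maps to
$\Po$, relative to $0$ and $\infty$ with ordered profiles $\mu$ and
$\nu$. We omit $\mu$ when $0$ is not a relative point. Put
\[
c_\alpha=\frac{\alpha!}{(2\alpha+1)!}(-2)^{-\alpha}.
\]

\begin{lemm}\label{lem-line}
We have $\langle\bal\,|\,(1)\rangle=\prod_ic_{\alpha_i}$ and
$\langle\bal\,|\,(2)\rangle=
\prod_i2c_{\alpha_i}-\prod_i2^{2\alpha_i+1}c_{\alpha_i}$.
\end{lemm}

Next, let $I_\eta$ be the integral of $e(f)$ over
$[\cM(D,\eta)^\bullet]\virt$, with no markings besides the contact
points, summed over $\chi$. If there are $b$ further branch points,
counted with multiplicity, then the virtual dimension is $b$ and
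$2m=b+d-\ell(\eta)$. So only $b=d-\ell(\eta)$ contributes. For
$\eta=(1^d)$ the maps are then \'etale covers with an ordered fiber,
which gives
\[
I_{(1)}=H_1,\qquad I_{(1,1)}=2H_2 .
\]

\begin{lemm}\label{lem-hopf}
We have $I_{(2)}=-\frac12H_2$.
\end{lemm}

We first deduce the theorem from these two lemmas.

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Proposition \ref{prop-euler}, we must integrate
$e(f)\prod\psi_i^{\alpha_i}ev_i^*\gamma$ over $[N]\virt$. Blow up
$D\times\Ao$ at $(q,0)$, and place all insertions on the exceptional
$\Po$. After projection to $D$, the universal map of this degeneration
is a family of covers. So $e(f)$ is defined on the whole family of
moduli spaces, and \eqref{degeneration} applies.

Every cycle on a proper Deligne-Mumford stack is a rational
combination of images of projective varieties. So we may evaluate
$\Phi^*e(f)$ by Lemma \ref{lem-ghost}. In degree one the result is
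$I_{(1)}\langle\bal\,|\,(1)\rangle=H_1\prod c_{\alpha_i}$. In degree
two it is
\[
\tfrac12I_{(1,1)}\sum_{\bal=\bal'\sqcup\bal''}
\langle\bal'\,|\,(1)\rangle\langle\bal''\,|\,(1)\rangle
+2I_{(2)}\langle\bal\,|\,(2)\rangle,
\]
where the sum is over the $2^n$ ways to divide the markings. By the
two lemmas this equals
\[
H_2\Bigl(\prod_i2c_{\alpha_i}-\langle\bal\,|\,(2)\rangle\Bigr)
=H_2\prod_i2^{2\alpha_i+1}c_{\alpha_i}.
\]
Substituting \eqref{hurwitz} gives both formulas.
\end{proof}

\subsection{Proof of Lemma \ref{lem-line}}\label{sub-line}

Let $\DR_g(k_1,\dots,k_r)\in H_{2(2g-3+r)}(\overline M_{g,r})$ be the
double ramification cycle. It is the image of the virtual class of
maps to $\Po$ modulo $\CC^*$, with zeros and poles of orders $k_i$.
Fixing the image of one marking removes the $\CC^*$ \cite{MP1}, and
the $\psi$-class of a marking with $k_i=0$ is pulled back from
$\overline M_{g,r}$ \cite{BSSZ}. So for a single insertion
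\[
\langle\mu\,|\,\alpha\,|\,\nu\rangle
=\sum_g\int_{\DR_g(0,\mu,-\nu)}(-1)^g\lambda_g\psi_1^\alpha .
\]
The cycle $\DR_0$ is the fundamental class, and appending an entry $0$
pulls $\DR_g$ back by the forgetful map. We use two consequences of
Hain's formula \cite{Ha,MW}; see \cite[\S3.2]{Bu}. First, for any
class $\kappa$, the integral $\int_{\DR_g(k_1,\dots,k_r)}\lambda_g\kappa$
is a homogeneous polynomial of degree $2g$ in the $k_i$. Second,
$\int_{\DR_1(1,-1)}\lambda_1=\frac1{24}$.

For positive integers $k,l$ set
\[
w_\alpha(k)=k\,\langle(k)\,|\,\alpha\,|\,(k)\rangle,\qquad
v_\alpha(k,l)=\langle(k,l)\,|\,\alpha\,|\,(k+l)\rangle .
\]
The contributing genera are $\alpha$ and $\alpha-1$. Thus
$w_\alpha(k)=w_\alpha(1)k^{2\alpha+1}$, and $v_\alpha$ is a
polynomial. Genus zero gives $w_0(1)=1$ and $v_1=1$. The dilaton and
string equations give
\begin{equation}\label{string}
w_1(1)=-\tfrac1{12},\qquad
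v_\alpha(k,0)=w_{\alpha-1}(1)\,k^{2\alpha-2}\quad(\alpha\ge1).
\end{equation}
Without insertions, a dimension count gives
$\langle(k)\,|\,\emptyset\,|\,(k)\rangle=1/k$,
$\langle\emptyset\,|\,(1)\rangle=1$ and
$\langle\emptyset\,|\,(2)\rangle=0$.

Now break $\Po$ into two lines, the first containing $0$ and the
second containing $\infty$, and suppose that $\nu$ has one part. Then
the domain over the second line is connected. The class $\lambda_g$
vanishes if the gluing creates a loop, and is multiplicative
otherwise. So in \eqref{degeneration} each connected component over
the first line has just one contact point at the node. With $\alpha$
on the first line and $\beta$ on the second, we obtain
\[
\langle(k,l)\,|\,\alpha,\beta\,|\,(k+l)\rangle
=v_\alpha(k,l)\,w_\beta(k+l)
+\bigl(w_\alpha(k)+w_\alpha(l)\bigr)v_\beta(k,l).
\]
The left side is symmetric in $\alpha$ and $\beta$. For $\beta=1$ this
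symmetry reads
\begin{equation}\label{commute}
-\tfrac14kl(k+l)\,v_\alpha(k,l)
=w_\alpha(1)\bigl((k+l)^{2\alpha+1}-k^{2\alpha+1}-l^{2\alpha+1}\bigr).
\end{equation}
This is an identity of polynomials. By \eqref{string}, its terms
linear in $l$ give
$-\frac14w_{\alpha-1}(1)=(2\alpha+1)w_\alpha(1)$. Hence
$w_\alpha(1)=c_\alpha$. At $k=l=1$, \eqref{commute} becomes
\[
\tfrac12v_\alpha(1,1)=2c_\alpha-2^{2\alpha+1}c_\alpha .
\]

Finally, apply the same degeneration with no condition at $0$, placing
$\bal$ on the first line and $\beta$ on the second:
\begin{align*}
\langle\bal,\beta\,|\,(1)\rangle
&=\langle\bal\,|\,(1)\rangle\,w_\beta(1),\\
\langle\bal,\beta\,|\,(2)\rangle
&=\langle\bal\,|\,(2)\rangle\,w_\beta(2)
+\tfrac12v_\beta(1,1)\sum_{\bal=\bal'\sqcup\bal''}
\langle\bal'\,|\,(1)\rangle\langle\bal''\,|\,(1)\rangle .
\end{align*}
The first line proves the first formula of the lemma, so the last sum
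is $\prod2c_{\alpha_i}$. The second formula now follows by induction
on $n$. \qed

\subsection{Proof of Lemma \ref{lem-hopf}}\label{sub-hopf}

Let $\cH$ be the stack of double covers of $D$ with branch divisor
$q+z$, where $z\in D$ varies. It parameterizes square roots of
$\cO_D(q+z)$, so it is proper and \'etale over $D$. Its points over
$z=q$ correspond, by normalization, to the \'etale double covers
$u:C_u\to D$. The relative moduli space with $\eta=(2)$ and $b=1$
consists of the smooth covers with $z\ne q$, which are unobstructed,
and of finitely many maps to an expanded target. Its virtual class and
$[\cH]$ thus have the same image in $\cM_{\chi,0}(D,2)^\bullet$.
Therefore
\[
I_{(2)}=\int_\cH e(f).
\]

Let $t$ be a coordinate on $D$ centered at $q$, and write $z$ also for
$t(z)$. Near $t=z=0$ the universal cover is the surface
$y^2=t(t-z)$. Blow up its singular points, and call the resulting
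family $\cC\to\cH$. Its fiber at $u$ is $C_u$ with a contracted $\Po$
joining the two points over $q$. The ramification point over $q$
extends to a section $x$ of the smooth locus, which meets this $\Po$.
Indeed, in the chart $t=zt_1$, $y=zy_1$ we have $y_1^2=t_1(t_1-1)$,
and $x$ is given by $t_1=y_1=0$. Near $x$ the map $f$ is
\begin{equation}\label{chart}
t=-z\bigl(y_1^2+O(y_1^4)\bigr).
\end{equation}

Take the model of \S\ref{sub-model}, with $P$ the preimage of an
effective divisor of large degree on $D-q$. Here $m=1$, so
$\mathcal E=B/(a-\xi)A$ is an oriented real plane bundle. We now allow
a pole at $x$:
\[
0\lra A\lra A^+=\pi_*F(P+x)\lra T=x^*F(x)\lra0 .
\]
The maps $a$, $\phi$ and $\xi$ involve only the restriction of a
section to $2P$, so they extend to $A^+$. Then $a-\xi$ induces a
real-linear map
\[
\rho:T\lra\mathcal E .
\]
Let $s\in A^+$ have image $r\in T$. Since $df$ vanishes along $x$, the
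form $s^2df$ has at most a simple pole there. By \eqref{residue} and
the residue theorem,
\[
\phi(s,as)=-\tfrac12\Res_x(s^2df)=Q(r)
\]
for a quadratic form $Q$ on the line bundle $T$. For $z\ne q$ the
ramification at $x$ is simple, so $Q$ is nondegenerate. Near $z=q$,
\eqref{chart} gives $Q(r)=zr^2$ in the frame $\sqrt{dt}/y_1$.

If $\rho(r)=0$, then $r$ has a lift $s$ with $as=\xi s$, and so
$Q(r)=|\xi s|^2\ge0$. Hence for $z\ne q$ the map $\rho$ is injective
on the real line
\[
\Lambda=\{r\in T\mid Q(r)\in\RR_{\le0}\}.
\]
Thus $\rho(\Lambda)$ is a line field in $\mathcal E$ away from the
points $u$. It remains to find its indices.

At a point $u$ we have $Q=0$, so $A^+\to B$ satisfies
\eqref{isotropic}. Its kernel is $H^0(F(x))$. Since $F(x)$ has degree
one on the contracted $\Po$, restriction identifies this kernel with
$H^0(C_u,u^*L)$. A nonzero $s$ in it therefore has
$0\ne s\,df\in H^0(\omega\otimes F^{-1})$, and $\phi(s,\cdot)\neq0$ by
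Serre duality. So $A^+\to B$ is an isotropic complex at $u$, with
terms of equal dimension. By Lemma \ref{lem-linear}(2), $a-\xi$ is an
isomorphism of sign $(-1)^{h^0(u^*L)}$ there, and hence so is $\rho$.

As $z$ circles $0$ once, the line $\Lambda=\sqrt{-1/z}\cdot\RR$ turns
through the angle $-\pi$. So $\rho(\Lambda)$ has index
$-\frac12(-1)^{h^0(u^*L)}$ at $u$. Regard $\mathcal E$ as a Hermitian
line bundle. A line field in it is a unit section of
$\mathcal E^{\otimes2}$, with twice the index. The Poincar\'e-Hopf
theorem on the compact orbifold $\cH$ now gives
\[
\int_\cH e(f)=-\frac12\sum_u\frac{(-1)^{h^0(u^*L)}}{|\Aut(u)|}
=-\frac12H_2 .
\]
This proves Lemma \ref{lem-hopf}, and with it Theorem \ref{thm-main}.
\qed

\end{document}
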